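\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{N-1}}

\begin{document}

\title[Global solutions of equations with mixed reaction terms]{Symmetry and classification of global solutions for elliptic equations with mixed reaction terms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Chen, C\^{\i}rstea and Miladinovic that determines all positive solutions of
$$
\Delta u-(N-2+2\rho)\frac{x\cdot\nabla u}{|x|^2}+\lambda\frac{u^\tau|\nabla u|^{1-\tau}}{|x|^{1+\tau}}=|x|^\theta u^q\quad\mbox{in }\R^N\setminus\{0\},
$$
where $N\geq2$, $q>1$, $\tau\in[0,1)$ and $\rho,\lambda,\theta\in\R$. The original proof obtains radial symmetry last, after finding the behaviour of solutions at zero and at infinity by iterated barrier constructions. We obtain it first, for all parameters at once, from a gradient bound for $\log u$ and a two-point maximum principle. Existence, uniqueness and the exact asymptotics, critical cases included, then follow from an elementary study of one planar system.
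\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

The study of isolated singularities for equations with superlinear absorption goes back to the work of Brezis and V\'eron \cite{BV} and Friedman and V\'eron \cite{FV}. For scale-invariant equations, one can go further and ask for all the positive solutions in the punctured space. C\^{\i}rstea and F\u arc\u a\c seanu \cite{CF1} found them in the presence of a Hardy potential. More recently, Chen, C\^{\i}rstea and Miladinovic \cite{CCM} did so for
\begin{equation}\label{eq}
\Delta u-(N-2+2\rho)\frac{x\cdot\nabla u}{|x|^2}+\lambda\frac{u^\tau|\nabla u|^{1-\tau}}{|x|^{1+\tau}}=|x|^\theta u^q\quad\mbox{in }\R^N\setminus\{0\},
\end{equation}
under the assumptions
\begin{equation}\label{par}
N\geq2,\qquad q>1,\qquad 0\leq\tau<1,\qquad \rho,\lambda,\theta\in\R,
\end{equation}
which we keep throughout. Solutions are functions in $C^1(\R^N\setminus\{0\})$ satisfying \eqref{eq} in the sense of distributions. Our purpose is to give a short, self-contained proof of their classification.

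Set
$$
\beta=\frac{\theta+2}{q-1},\qquad f(s)=s(s+2\rho)+\lambda|s|^{1-\tau}\quad(s\in\R).
$$
When $f(\beta)>0$, equation \eqref{eq} has the explicit solution
$$
U(x)=f(\beta)^{\frac1{q-1}}|x|^{-\beta}.
$$
The other solutions are governed by the negative zeros of $f$. If $\lambda=0$, then $\tau$ plays no role and we take $\tau=0$. For $\lambda,\tau>0$, let $\Upsilon=\frac{1+\tau}{2\tau}(\lambda\tau)^{1/(1+\tau)}$. We use the three cases of \cite{CCM}:
$$
\begin{aligned}
&\mbox{\bf Case }[N_0]:&&\tau=0,\ \lambda\geq2\rho,\quad\mbox{or}\quad\tau>0,\ \lambda>0,\ \rho<\Upsilon;\\
&\mbox{\bf Case }[N_1]:&&\tau=0,\ \lambda<2\rho,\quad\mbox{or}\quad\tau>0,\ \lambda<0;\\
&\mbox{\bf Case }[N_2]:&&\tau>0,\ \lambda>0,\ \rho\geq\Upsilon.
\end{aligned}
$$
In these cases $f$ has, respectively, no negative zero, one negative zero $\varpi_1$, and two negative zeros $\varpi_1\leq\varpi_2$, which coincide exactly when $\rho=\Upsilon$ (see the proof of Lemma~\ref{zeros}). For $\beta<0$, we have $f(\beta)>0$ precisely in Case $[N_0]$, for $\beta<\varpi_1$ in the other two cases, and when
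\begin{equation}\label{star}
\mbox{Case }[N_2]\mbox{ holds and }\varpi_2<\beta<0.
\end{equation}

\medskip
{\bf Notation.} We write $A\sim B$ if $A/B\to1$, and $r=|x|$. For $\beta<0$ and $f(\beta)>0$, the profile at infinity is
$$
E_\infty(r)=\begin{cases}
r^{-\varpi_1}&\mbox{if $\beta<\varpi_1$, in Case $[N_1]$ or in Case $[N_2]$ with $\rho>\Upsilon$},\\
r^{-\varpi_1}(\log r)^{\frac2{1+\tau}}&\mbox{if $\beta<\varpi_1$, in Case $[N_2]$ with $\rho=\Upsilon$},\\
\log r&\mbox{if $\tau=0$ and $\lambda=2\rho$},\\
1&\mbox{in the rest of Case $[N_0]$, and under \eqref{star}}.
\end{cases}
$$
Under \eqref{star} there is also a profile at zero,
$$
E_0(r)=r^{-\varpi_2}\ \mbox{ if }\rho>\Upsilon,\qquad E_0(r)=r^{-\varpi_2}|\log r|^{\frac2{1+\tau}}\ \mbox{ if }\rho=\Upsilon.
$$

\subsection{Main results}

We prove the following result, which is Theorem~1.1 of \cite{CCM}.

\begin{theorem}[Chen--C\^{\i}rstea--Miladinovic]\label{main}
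Assume \eqref{par}.

$\bullet$ Equation \eqref{eq} has a positive solution if and only if $f(\beta)>0$. All positive solutions are radial.

$\bullet$ Let $\theta<-2$ and $f(\beta)>0$. Then each positive solution satisfies $u(0^+)=0$ and $u'>0$ on $(0,\infty)$, and the following hold.
\begin{itemize}
\item[(i)] For each $c>0$, there is exactly one positive solution $u_{\infty,c}$ with $u\sim U$ at zero and $u\sim cE_\infty$ at infinity.
\item[(ii)] Under \eqref{star}, for all $b,c>0$, there is exactly one positive solution $u_b$ with $u\sim bE_0$ at zero and $u\sim U$ at infinity, and exactly one positive solution $u_{b,\infty,c}$ with $u\sim bE_0$ at zero and $u\to c$ at infinity.
\item[(iii)] The only positive solutions are $U$, those in {\rm(i)} and, under \eqref{star}, those in {\rm(ii)}.
\end{itemize}
\end{theorem}

As observed in \cite{CCM}, the inversion $x\mapsto x/|x|^2$ replaces $(\rho,\theta)$ by $(-\rho,-\theta-4)$ in \eqref{eq} and preserves the value of $f(\beta)$; it amounts to the change $t\mapsto-t$ in \eqref{cyl} below. Since $f(0)=0$, there is no positive solution for $\theta=-2$, and the next statement completes the picture.

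\begin{cor}[{\cite[Corollary 1.3]{CCM}}]
If $\theta>-2$ and $f(\beta)>0$, then the positive solutions of \eqref{eq} are the functions $v(x/|x|^2)$, where $v$ runs through the list in Theorem~\ref{main} for the parameters $(-\rho,-\theta-4)$.
\end{cor}

\subsection{Comparison with previous works}

The only earlier proof of Theorem~\ref{main} that we know is the one in \cite{CCM}. It first determines the behaviour of a possibly non-radial solution near zero and near infinity, using many families of sub- and super-solutions, several of them applied iteratively. It then constructs a radial solution for each admissible pair of behaviours and deduces symmetry from uniqueness. That route also classifies the solutions defined only near zero \cite[Theorem 1.4]{CCM}. We neither use nor reprove this local result.

Closest to our treatment of radial solutions is the work of Bidaut-V\'eron and Chen \cite{BC}, who simplified the proofs in \cite{CF1} and extended the results to the $p$-Laplacian with a Hardy potential. Up to a sign, our phase-plane variables $ru'/u$ and $r^{\theta+2}u^{q-1}$ are theirs for $p=2$; see also Bidaut-V\'eron and Giacomini \cite{BG}. Non-radial solutions are handled in \cite{BC} by comparison with radial ones. The quantities $ru'/u$ and $\log u$ also appear in auxiliary steps of \cite{CCM}. Radial solutions of a related equation, with the gradient in the absorption term, are studied in \cite{CF2}.

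Our symmetry proof combines two classical methods. One is Bernstein's gradient estimate, applied to $\log u$ as by Cheng and Yau \cite{CY}; see \cite{BGV} for its use in singularity problems with gradient terms. The other is the two-point maximum principle of Ishii and Lions \cite{IL}, used on manifolds by Andrews and Clutterbuck \cite{AC}. It is the analytic counterpart of coupling by reflection \cite{PP}. What we add is the observation that these methods give the symmetry for \eqref{eq} directly, together with a phase-plane argument that covers all cases of the theorem.

\subsection{Strategy of the proof}

The main obstacle in \eqref{eq} is that $|\nabla u|^{1-\tau}$ is not Lipschitz at $\nabla u=0$ when $\tau>0$, which restricts the use of comparison principles. In Section~\ref{sym} we compare $\log u$ with itself at two points of the same sphere. At an extremal pair of points the gradient terms cancel, up to an error that their mere continuity makes small. This proves symmetry. The only a priori information needed is the gradient bound in Appendix~\ref{app}.

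Radial solutions are trajectories of a planar system. In Section~\ref{opt} we show that they join equilibria, which yields the condition $f(\beta)>0$. In Section~\ref{cla} a single computation gives all the profiles $E_0$ and $E_\infty$. In Section~\ref{exi} we obtain $u_{\infty,c}$ and $u_b$ from two separatrices of a saddle, and $u_{b,\infty,c}$ from the trajectories crossing one segment.

No result of \cite{CCM} is used. We rely only on interior regularity for Poisson's equation, Bochner's formula, and basic facts on ordinary differential equations, including the stable manifold theorem in the plane.

\section{Radial symmetry}\label{sym}

\begin{theorem}\label{radial}
Every positive solution of \eqref{eq} is radial.
\end{theorem}

Let $u$ be a positive solution. Recall that a distributional solution of $\Delta u=F$ belongs to $C^{1,\alpha}_{\rm loc}$ if $F$ is locally bounded, and to $C^{j+2,\alpha}_{\rm loc}$ if $F\in C^{j,\alpha}_{\rm loc}$, where $0<\alpha<1$ (see \cite{GT}). Hence $u$ is of class $C^2$, and it is smooth wherever $\nabla u\neq0$. From now on, we set
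$$
m=q-1,\qquad k=-\beta.
$$
On the cylinder $\R\times\Sph$, define
$$
w(t,\sigma)=\log u(e^t\sigma),\qquad z=e^{m(w-kt)}=r^{\theta+2}u^{q-1}.
$$
Let $\nabla$ and $\Delta$ now refer to the product metric of the cylinder. Multiplied by $r^2/u$, equation \eqref{eq} becomes
\begin{equation}\label{cyl}
\Delta w+H=z,\qquad\mbox{where }H=|\nabla w|^2-2\rho\,w_t+\lambda|\nabla w|^{1-\tau}.
\end{equation}
By Lemma~\ref{bern} in Appendix~\ref{app}, there is a constant $K>0$ such that
\begin{equation}\label{grad}
|\nabla w|\leq K\quad\mbox{on }\R\times\Sph.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{radial}]
Suppose that $w(t_0,\sigma_0)-w(t_0,\sigma_0')=3\delta>0$ for some $t_0,\sigma_0,\sigma_0'$. For $\varepsilon>0$, consider
$$
\Theta(t,\sigma,\sigma')=w(t,\sigma)-w(t,\sigma')-\delta|\sigma-\sigma'|-\varepsilon^2(t-t_0)^2,
$$
where $|\sigma-\sigma'|$ is the Euclidean distance in $\R^N$. By \eqref{grad},
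$$
|w(t,\sigma)-w(t,\sigma')|\leq2K|\sigma-\sigma'|\leq4K.
$$
So $\Theta$ attains its maximum, which is at least $\delta$, at some point $(t,\sigma,\sigma')$. Writing $P=(t,\sigma)$ and $P'=(t,\sigma')$, we have $w(P)-w(P')\geq\delta$, and therefore
\begin{equation}\label{three}
z(P)>z(P'),\qquad|\sigma-\sigma'|\geq\frac{\delta}{2K},\qquad\varepsilon^2(t-t_0)^2\leq4K.
\end{equation}
Let $n=(\sigma-\sigma')/|\sigma-\sigma'|$, so that $n\cdot\sigma=-n\cdot\sigma'=|\sigma-\sigma'|/2$.

\smallskip
{\em First derivatives.} At the maximum, the spherical gradients $\nabla_\sigma w(P)$ and $\nabla_\sigma w(P')$ are the projections of $\delta n$ onto $\sigma^\perp$ and $(\sigma')^\perp$. They thus have the same length. Moreover,
$$
|w_t(P)-w_t(P')|=2\varepsilon^2|t-t_0|\leq4\varepsilon\sqrt K.
$$
Since $H$ is a uniformly continuous function of $(w_t,|\nabla_\sigma w|)\in[-K,K]\times[0,K]$, we get $H(P)-H(P')\to0$ as $\varepsilon\to0$. By \eqref{cyl} and \eqref{three},
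\begin{equation}\label{lower}
\liminf_{\varepsilon\to0}\,\big[\Delta w(P)-\Delta w(P')\big]\geq0.
\end{equation}

\smallskip
{\em Second derivatives.} The reflection $R\xi=\xi-2(n\cdot\xi)n$ is an isometry of $\Sph$ with $R\sigma=\sigma'$. For $(s,\xi)$ near $P$, we have
$$
\Theta(s,\xi,R\xi)=w(s,\xi)-w(s,R\xi)-2\delta\,n\cdot\xi-\varepsilon^2(s-t_0)^2.
$$
This function of $(s,\xi)$ has a maximum at $P$, so its Laplacian there is non-positive. As $\Delta(n\cdot\xi)=-(N-1)\,n\cdot\xi$, we find
$$
\Delta w(P)-\Delta w(P')\leq-(N-1)\,\delta|\sigma-\sigma'|+2\varepsilon^2\leq-\frac{(N-1)\,\delta^2}{2K}+2\varepsilon^2.
$$
This contradicts \eqref{lower}.
\end{proof}

\section{The sharp condition for existence}\label{opt}

\begin{theorem}\label{iff}
Equation \eqref{eq} has a positive solution if and only if $f(\beta)>0$.
\end{theorem}

By Theorem~\ref{radial}, $w$ depends only on $t$. Put
$$
y=w'=\frac{ru'(r)}{u(r)},\qquad g(y)=f(-y)=y^2-2\rho y+\lambda|y|^{1-\tau},
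$$
so that $g(k)=f(\beta)$. Then \eqref{cyl} reads
\begin{equation}\label{sys}
y'=z-g(y),\qquad z'=m(y-k)z.
\end{equation}
Conversely, a solution of \eqref{sys} on all of $\R$ with $z>0$ gives the positive solution $u(r)=r^kz(\log r)^{1/m}$ of \eqref{eq}. We call such a pair $(y,z)$ a {\em global trajectory}. By \eqref{grad}, its component $y$ is bounded.

The equilibria of \eqref{sys} with $z\geq0$ are the points $(a,0)$ with $g(a)=0$ and, if $g(k)>0$, the point
$$
S=(k,g(k)).
$$
The latter corresponds to $U$, and in general $z/g(k)=(u/U)^m$. Note that $g(k)>0$ implies $k\neq0$, so the system is smooth near $S$. We also record that, on a global trajectory,
\begin{equation}\label{crit}
z'=0\quad\Longrightarrow\quad y=k\ \mbox{ and }\ z''=mz\,(z-g(k)).
\end{equation}

\begin{lemma}\label{limits}
A global trajectory converges to an equilibrium as $t\to-\infty$ and as $t\to+\infty$. Moreover, $y(+\infty)\leq k\leq y(-\infty)$.
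\end{lemma}

\begin{proof}
A trajectory through $S$ is constant, so we may assume that ours does not meet $S$. By \eqref{crit}, each critical point of $z$ is then either a non-degenerate maximum with $z<g(k)$ or a non-degenerate minimum with $z>g(k)$. A maximum cannot be lower than an adjacent minimum, so $z$ has at most one critical point. Hence, at either end of $\R$, it has a limit $\ell\in[0,\infty]$. This limit is finite, since otherwise $y'\to\infty$ while $y$ is bounded.

Suppose that $\liminf y<\limsup y$ at that end. As $g$ is not constant on any interval, we can choose $\eta$ strictly between these two numbers with $g(\eta)\neq\ell$. Near that end, $y'$ has the sign of $\ell-g(\eta)$ whenever $y=\eta$. So $y$ crosses the level $\eta$ at most once there, a contradiction. Thus $(y,z)$ converges, necessarily to an equilibrium. Finally, $z$ is bounded and $(\log z)'=m(y-k)$, which rules out both $y(+\infty)>k$ and $y(-\infty)<k$.
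\end{proof}

\begin{proof}[Proof of Theorem~\ref{iff}]
If $g(k)>0$, then $U$ is a solution. If $g(k)\leq0$, then Lemma~\ref{limits} gives $z(\pm\infty)=0$ on any global trajectory. So $z$ attains a positive maximum. But $z''>0$ there by \eqref{crit}, which is impossible.
\end{proof}

\section{Classification and uniqueness}\label{cla}

In this section and the next, we assume that $\theta<-2$ and $f(\beta)>0$, that is, $k>0$ and $g(k)>0$.

\begin{theorem}\label{class}
Let $u$ be a positive solution of \eqref{eq}. Then $u(0^+)=0$ and $u'>0$. Furthermore:
\begin{itemize}
\item[(a)] At zero, either $u\sim U$, or \eqref{star} holds and $u\sim bE_0$ for some $b>0$.
\item[(b)] At infinity, either $u\sim U$, or $u\sim cE_\infty$ for some $c>0$.
\item[(c)] If a positive solution $v$ satisfies $v\sim u$ both at zero and at infinity, then $v=u$.
\end{itemize}
\end{theorem}

Let $(a_\infty,a_0)$ be the connected component of $\{g>0\}$ that contains $k$. Since $g(0)=0$,
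$$
0\leq a_\infty<k<a_0\leq\infty.
$$
The next lemma is the only place where the three cases are treated separately.

\begin{lemma}\label{zeros}
We have $a_0<\infty$ if and only if \eqref{star} holds, and then $a_\infty=0$. If $j\in\{0,\infty\}$ and $a_j<\infty$, then $E_j(r)=r^{a_j}|\log r|^\kappa$, where one of the following holds as $h=|y-a_j|\to0$ with $y\in(a_\infty,a_0)$:
$$
{\rm(A)}\quad\kappa=0\ \mbox{ and }\ \liminf g(y)/h>0;\qquad\quad
{\rm(B)}\quad\kappa>0\ \mbox{ and }\ g(y)=h^2/\kappa+O(h^3).
$$
\end{lemma}

\begin{proof}
For $y>0$, write $g(y)=y\,G(y)$ with $G(y)=y-2\rho+\lambda y^{-\tau}$. If $\lambda,\tau>0$, then $G$ is strictly convex and tends to $\infty$ at $0$ and at $\infty$. Its minimum is $2(\Upsilon-\rho)$, attained at $y_*=(\lambda\tau)^{1/(1+\tau)}$. Otherwise, $G'\geq1$.

$\bullet$ In Case $[N_0]$, we have $G>0$, so $(a_\infty,a_0)=(0,\infty)$. If $\tau=0$ and $\lambda=2\rho$, then $g(y)=y^2$ and (B) holds with $\kappa=1$. If not, then $G(0^+)\in(0,\infty]$ and (A) holds.

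$\bullet$ In Case $[N_1]$, we have $G(0^+)<0$ and $G'\geq1$, so $G$ has a single zero $-\varpi_1$, which is simple. Thus $(a_\infty,a_0)=(-\varpi_1,\infty)$ and (A) holds.

$\bullet$ In Case $[N_2]$, the zeros of $G$ are $-\varpi_2\leq-\varpi_1$. Hence $(a_\infty,a_0)$ is $(0,-\varpi_2)$ under \eqref{star} and $(-\varpi_1,\infty)$ otherwise. At $0$ we have (A), since $G(0^+)=\infty$. If $\rho>\Upsilon$, then both positive zeros are simple and (A) holds at each. If $\rho=\Upsilon$, then both equal $y_*$, where $g'=0$ and $g''=y_*G''(y_*)=1+\tau$. This is (B) with $\kappa=2/(1+\tau)$.

In every case, $a_j$ and $\kappa$ agree with the definition of $E_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
{\bf Step 1.} {\em The possible limits.}
If $g(a)=0$, then $y'=z>0$ whenever $y=a$. So once $y\geq a$, we have $y>a$ at all later times. Since $y(-\infty)\geq k>a_\infty$ and $y(+\infty)\leq k<a_0$, it follows that
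\begin{equation}\label{strip}
a_\infty<y(t)<a_0\quad\mbox{for all }t\in\R.
\end{equation}
In particular, $u'>0$. Also $u=r^kz^{1/m}\to0$ as $r\to0$, because $z$ is bounded.

By Lemma~\ref{limits} and \eqref{strip}, the limit of $(y,z)$ at $+\infty$ is $S$ or $(a_\infty,0)$. The limit at $-\infty$ is $S$ or, under \eqref{star} only, $(a_0,0)$. Convergence to $S$ gives $u\sim U$ at the corresponding end.

\medskip
{\bf Step 2.} {\em Proof of {\rm(a)} and {\rm(b)}.}
Suppose that the limit at one end is $(a_j,0)$. Near that end, use the variable $s=|t|$, with a dot for $d/ds$, and let $h=|y-a_j|$. By \eqref{strip}, $h>0$ and, whichever the end,
$$
\dot h=z-g(y),\qquad\frac{d}{ds}\log\frac{u}{E_j}=h-\frac\kappa s.
$$
Here $h\to0$, and $z$ decays exponentially since $\dot z/z\to-m|a_j-k|<0$. To see that $u/E_j$ has a finite positive limit, it suffices to show that $h-\kappa/s$ is integrable near $s=\infty$.

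Under (A), we have $\gamma h\leq z-\dot h$ for some $\gamma>0$ and all large $s$. So $h$ is integrable.

Under (B), we have
\begin{equation}\label{ric}
\frac{d}{ds}\,\frac1h=\frac1\kappa+O(h)-\frac z{h^2}.
\end{equation}
The right-hand side is bounded above, so $1/h=O(s)$ and $z/h^2$ decays exponentially. The right-hand side therefore tends to $1/\kappa$, whence $h\sim\kappa/s$. Inserting this in \eqref{ric} gives $1/h=s/\kappa+O(\log s)$. Thus $h-\kappa/s=O(s^{-2}\log s)$, which is integrable.

\medskip
{\bf Step 3.} {\em Proof of {\rm(c)}.}
For two positive solutions $u_1,u_2$, let $d=w_2-w_1$. Since $w_i''=e^{m(w_i-kt)}-g(w_i')$, at any point we have
\begin{equation}\label{comp}
d>0\ \mbox{ and }\ d'=0\quad\Longrightarrow\quad d''>0.
\end{equation}
So $d$ has no positive maximum, and by symmetry no negative minimum. If $d(\pm\infty)=0$, then $d\equiv0$.
\end{proof}

\section{Existence of solutions with prescribed behaviour}\label{exi}

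\begin{theorem}\label{exist}
The solutions $u_{\infty,c}$ and, under \eqref{star}, the solutions $u_b$ and $u_{b,\infty,c}$ described in Theorem~\ref{main} exist for all $b,c>0$.
\end{theorem}

For $\nu>0$, the scaling $u(r)\mapsto\nu^{-k}u(\nu r)$ is a time translation in \eqref{sys}. It preserves the relation $u\sim U$ at either end, and it acts on the constants in Theorem~\ref{class} by
\begin{equation}\label{scale}
b\mapsto\nu^{a_0-k}\,b,\qquad c\mapsto\nu^{a_\infty-k}\,c.
\end{equation}
Both exponents are non-zero. We work in the half-plane $y>0$, where \eqref{sys} is smooth, with the rectangles
$$
D_\infty=(a_\infty,k)\times(0,g(k))\quad\mbox{and, under \eqref{star},}\quad D_0=(k,a_0)\times(0,g(k)).
$$

\begin{lemma}\label{trap}
A solution of \eqref{sys} starting in $D_\infty$ exists and stays in $D_\infty$ for all later times, and $z(+\infty)<g(k)$. A solution starting in $D_0$ exists and stays in $D_0$ for all earlier times, and $z(-\infty)<g(k)$.
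\end{lemma}

\begin{proof}
In $D_\infty$, the derivative $(\log z)'$ is negative and bounded. So $z$ decreases, and neither horizontal side is reached in finite time. Nor is a vertical side, since $y'=z>0$ on $y=a_\infty$ and $y'=z-g(k)<0$ on $y=k$. The argument for $D_0$ is the same with time reversed: there $(\log z)'$ is positive and bounded, $y'<0$ on $y=k$, and $y'>0$ on $y=a_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
{\bf Step 1.} {\em The solutions $u_{\infty,c}$ and $u_b$.}
The linearisation of \eqref{sys} at $S$ has the matrix
$$
\begin{pmatrix}-g'(k)&1\\ mg(k)&0\end{pmatrix}.
$$
Its determinant is negative, so its eigenvalues satisfy $\mu_-<0<\mu_+$. Corresponding eigenvectors are $V_\pm=-(\mu_\pm,mg(k))$. By the stable manifold theorem \cite[Section 2.7]{Pe}, there are $C^1$ curves through $S$, tangent to $V_+$ and to $V_-$, along which solutions tend to $S$ as $t\to-\infty$ and as $t\to+\infty$, respectively.

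The vector $V_+$ points from the corner $S$ into $D_\infty$. By Lemma~\ref{trap}, the branch in this direction is a global trajectory with $u\sim U$ at zero but not at infinity. Theorem~\ref{class} gives $u\sim cE_\infty$ at infinity for some $c>0$, and \eqref{scale} produces every $c>0$. Under \eqref{star}, the vector $V_-$ points into $D_0$, and the same reasoning yields $u_b$ for every $b>0$.

\medskip
{\bf Step 2.} {\em The solutions $u_{b,\infty,c}$.}
Assume \eqref{star}, so that $a_\infty=0$ and $E_\infty=1$. For $0<\zeta<g(k)$, let $(y_\zeta,z_\zeta)$ be the solution of \eqref{sys} equal to $(k,\zeta)$ at $t=0$. As $y_\zeta'(0)<0$, it enters $D_\infty$ for $t>0$ and $D_0$ for $t<0$. By Lemma~\ref{trap} and Theorem~\ref{class}, it is global, and the associated solution satisfies
$$
u_\zeta\sim b(\zeta)E_0\ \mbox{ at zero},\qquad u_\zeta\to c(\zeta)\ \mbox{ at infinity},
$$
with $b(\zeta),c(\zeta)>0$. The orbits of the action \eqref{scale} on pairs $(b,c)$ are the level sets of $b^kc^{a_0-k}$. It is therefore enough to prove that
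$$
J(\zeta)=b(\zeta)^k\,c(\zeta)^{a_0-k}
$$
takes every positive value.

Let $\zeta_1<\zeta_2$ and $d=w_{\zeta_2}-w_{\zeta_1}$. Then $d(0)=\frac1m\log(\zeta_2/\zeta_1)>0$ and $d'(0)=0$, so $d''(0)>0$ by \eqref{comp}. If $d'$ had another zero, then at the nearest one on that side of $0$ we would have $d>0$ and $d''\leq0$, against \eqref{comp}. Hence $d'=y_{\zeta_2}-y_{\zeta_1}$ has the sign of $t$. It follows that $y_\zeta(t)$ is monotone in $\zeta$ for each $t$, and that
\begin{equation}\label{bc}
\begin{aligned}
\log\frac{b(\zeta_2)}{b(\zeta_1)}&=d(-\infty)=\frac1m\log\frac{\zeta_2}{\zeta_1}+\int_{-\infty}^0|y_{\zeta_2}-y_{\zeta_1}|\,dt,\\
\log\frac{c(\zeta_2)}{c(\zeta_1)}&=d(+\infty)=\frac1m\log\frac{\zeta_2}{\zeta_1}+\int_0^{\infty}|y_{\zeta_2}-y_{\zeta_1}|\,dt.
\end{aligned}
\end{equation}
In particular, both integrals are finite, and $b(\zeta)$ and $c(\zeta)$ are increasing. We draw three conclusions.

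$\bullet$ {\em $J$ is continuous.} For $\zeta,\zeta'\in[\zeta_1,\zeta_2]$, we have $|y_\zeta-y_{\zeta'}|\leq|y_{\zeta_2}-y_{\zeta_1}|\in L^1(\R)$. Also, $y_\zeta(t)$ is continuous in $\zeta$ for each $t$. So dominated convergence applies in \eqref{bc}.

$\bullet$ {\em $J(\zeta)\to0$ as $\zeta\to0$.} Indeed, fixing $\zeta_2$ in \eqref{bc} shows that $b(\zeta)$ and $c(\zeta)$ are $O(\zeta^{1/m})$.

$\bullet$ {\em $J(\zeta)\to\infty$ as $\zeta\to g(k)$.} The initial point tends to $S$, so $u_\zeta(r)\to U(r)$ for each $r>0$. Since $u_\zeta$ is increasing, $c(\zeta)\geq u_\zeta(r)$. As $U$ is unbounded, $c(\zeta)\to\infty$.

The intermediate value theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorems~\ref{radial} and \ref{iff} give the first assertion. The limit at zero and the monotonicity are in Theorem~\ref{class}. In (i) and (ii), existence is Theorem~\ref{exist} and uniqueness is Theorem~\ref{class}~(c). Finally, by Theorem~\ref{class}~(a) and (b), any positive solution has the same behaviour at both ends as one of $U$, $u_{\infty,c}$, $u_b$, $u_{b,\infty,c}$, the last two occurring only under \eqref{star}. By Theorem~\ref{class}~(c), it equals that solution. This proves (iii).
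\end{proof}

\appendix

\section{An a priori gradient estimate}\label{app}

\begin{lemma}\label{bern}
There is a constant $K$, depending only on the parameters in \eqref{par}, such that $|\nabla w|\leq K$ on $\R\times\Sph$ for every positive solution of \eqref{eq}.
\end{lemma}

\begin{proof}
Let $Q=|\nabla w|^2$, so that $H=Q-2\rho w_t+\lambda Q^{(1-\tau)/2}$. Choose $Q_0\geq1$, depending only on the parameters, such that
$$
H\geq Q/2\quad\mbox{and}\quad Q-kw_t\geq Q/2\qquad\mbox{on the set }\{Q>Q_0\}.
$$
On this set $w$ is smooth. As $2\nabla w\cdot\nabla w_t=Q_t$, we also have there
$$
|\nabla w\cdot\nabla H|\leq C\sqrt Q\,|\nabla Q|,\qquad\nabla w\cdot\nabla z=mz\,(Q-kw_t)\geq\frac m2\,zQ,
$$
where $C=1+|\rho|+|\lambda|$. The cylinder has dimension $N$ and non-negative Ricci curvature. Thus Bochner's formula
$$
\tfrac12\Delta Q=|\nabla^2w|^2+{\rm Ric}(\nabla w,\nabla w)+\nabla w\cdot\nabla\Delta w,
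$$
together with $|\nabla^2w|^2\geq(\Delta w)^2/N$ and \eqref{cyl}, yields
\begin{equation}\label{boch}
\tfrac12\Delta Q+C\sqrt Q\,|\nabla Q|\geq\frac{(H-z)^2}N+\frac m2\,zQ\geq\gamma Q^2\quad\mbox{on }\{Q>Q_0\},
\end{equation}
with $\gamma=\min\{1/(16N),m/8\}$. For the last inequality, use the first term if $z\leq Q/4$ and the second if $z>Q/4$.

Fix $t_0\in\R$, put $\eta=1-(t-t_0)^2$, and let $M$ be the maximum of $\eta^2Q$ over $[t_0-1,t_0+1]\times\Sph$. If $M>Q_0$, then $\eta>0$ and $Q>Q_0$ at a maximum point. Differentiating $\log Q+2\log\eta$ at that point gives
$$
\frac{|\nabla Q|}Q=\frac{2|\eta'|}\eta\leq\frac4\eta,\qquad
\frac{\Delta Q}Q\leq\frac{6(\eta')^2}{\eta^2}-\frac{2\eta''}\eta\leq\frac{28}{\eta^2}.
$$
Multiplying \eqref{boch} by $\eta^2/Q$, we obtain $\gamma M\leq14+4C\sqrt M$. In either case, $M$ is bounded in terms of the parameters alone. Since $Q(t_0,\cdot)\leq M$ and $t_0$ is arbitrary, the lemma follows.
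\end{proof}

\end{document}
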